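\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Aut{\operatorname{Aut}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Tor{\operatorname{Tor}}
\def\Pic{\operatorname{Pic}}
\def\id{\operatorname{id}}
\def\Projnc{\operatorname{Proj}_{nc}}
\def\Fdim{\operatorname{\mathsf{Fdim}}}
\def\GrMod{\operatorname{\mathsf{GrMod}}}
\def\Mod{\operatorname{\mathsf{Mod}}}
\def\Tails{\operatorname{\mathsf{Tails}}}
\def\Qcoh{\operatorname{\mathsf{Qcoh}}}
\def\s{\sigma}
\def\fm{{\mathfrak m}}
\def\sW{{\mathsf W}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
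\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}

\begin{document}

\title{Closed immersions and zero loci in non-commutative projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finitely generated, locally finite, $\NN$-graded algebra with
augmentation ideal $\fm$, and let $J$ be a graded ideal. S. P. Smith proved
that $\Projnc A/J \to \Projnc A$ is a closed immersion when $A$ is noetherian.
We show, with no chain condition, that it is a closed immersion if and only if
the right module $\fm^nJ/\fm^{n+1}J$ is torsion for some $n$. This can fail for
a right noetherian algebra satisfying $\chi_1$. The closed subspaces obtained
in this way are exactly those stable under the degree shift. We then give a
negative answer to Smith's question whether every closed subspace is a zero
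locus in some homogeneous coordinate ring. For a three-dimensional
Artin-Schelter regular algebra $A$ generated in degree one over an
algebraically closed field, the answer is positive if and only if a twist of
$A$ is finite over its center. In all other cases $\Projnc A$ contains a closed
subspace that has no homogeneous coordinate ring at all.
\end{abstract}

\maketitle

\section{Introduction}

In the work of Rosenberg \cite{R}, Van den Bergh \cite{vdB}, and Smith
\cite{Sub,Maps}, a space $X$ is specified by a Grothendieck category $\Mod X$.
A {\sf closed subspace} $Z$ is specified by a full subcategory $\Mod Z$, stable
under subquotients, whose inclusion $i_*$ has a left adjoint $i^*$ and a right
adjoint $i^!$. A {\sf closed immersion} is an equivalence onto such a
subcategory.

Let $A$ be a finitely generated $\NN$-graded algebra over a field $k$, with
finite dimensional components, and put $\fm=A_{\ge 1}$. The space
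$X=\Projnc A$ has module category
$$
\Tails A=\GrMod A/\Fdim A,
$$
and its structure sheaf $\cO_X$ is the image of $A$. The {\sf zero locus}
$V(J)$ of a graded two-sided ideal $J$ is the essential image of $\Tails A/J$
in $\Tails A$.

Theorem 3.2 of \cite{Maps} asserts that $\Projnc A/J \to \Projnc A$ is always a
closed immersion. Its proof was replaced in \cite{Corr}, where $A$ is taken to
be noetherian on both sides; what the new proof uses is that $J$ is finitely
generated as a left ideal. Rogalski \cite{Rog} has since described the closed
subcategories of a quotient of any Grothendieck category with exact products,
and has shown by an ungraded example that the image of a closed subcategory
need not be closed. Directly after his theorem, Smith asks for a converse: is
each closed subspace of $\Projnc A$ a zero locus, if one is allowed to change
the homogeneous coordinate ring? For commutative projective schemes the answer
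is yes \cite[Theorem 4.1]{Sub}. To our knowledge the general question has
remained open.

Our main results are Theorems \ref{thm.closed}, \ref{thm.converse},
\ref{thm.regular}, and \ref{thm.smooth}.

Theorem \ref{thm.closed} determines the exact range of validity of Smith's
theorem. The map is a closed immersion if and only if $\fm^nJ/\fm^{n+1}J$ lies
in $\Fdim A$ for some $n$, and it also respects structure sheaves if and only
if one can take $n=0$. Some hypothesis is really needed: Example
\ref{eg.right} shows that the original statement fails for a right noetherian
algebra satisfying the condition $\chi_1$ of Artin and Zhang. Theorem
\ref{thm.converse} says that a closed subspace is the zero locus of an ideal of
$A$ precisely when it is stable under the degree shift.

Theorem \ref{thm.regular} answers Smith's question. It does so for every
three-dimensional Artin-Schelter regular algebra $A$ generated in degree one,
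over an algebraically closed field of any characteristic. If a twist of $A$ is
finite over its center, then a single coordinate ring serves for all closed
subspaces. If not, $\Projnc A$ has a closed subspace whose module category is
not of the form $\Tails S$ for any graded algebra $S$, noetherian or not. Thus
a closed subspace of a non-commutative projective plane need not be projective.
The subspace is the doubled point scheme with some embedded points. The use of
a thickening to obstruct projectivity is suggested by the classical example in
\cite[Exercise III.5.9]{H}, although ours is a curve.

Theorem \ref{thm.smooth} treats the case where the point scheme is a smooth
curve and its automorphism has infinite order, as for a generic Sklyanin
algebra. It lists all closed subspaces that are zero loci in some coordinate
ring: they are the whole space and the multiples of the curve. In particular,
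no point is on the list. Corollary \ref{cor.skew} settles Smith's question for
skew polynomial rings in any number of variables.

\section{Definitions and preliminaries}

All categories and functors are $k$-linear. Modules are graded right modules,
and ideals are graded. A {\sf graded algebra} is a finitely generated
$k$-algebra $A=A_0\oplus A_1\oplus\cdots$ with all $A_n$ finite dimensional.
Each power of $\fm=A_{\ge 1}$ then has finite codimension and is finitely
generated on either side. A module is {\sf torsion}, or belongs to $\Fdim A$,
if it is the sum of its finite dimensional submodules.

Finite generation is implicit in the definition of $\Tails A$. To form the
quotient category one needs $\Fdim A$ to be closed under extensions. Since
$A/\fm$ and $\fm/\fm^2$ are torsion, this forces $\dim_k A/\fm^2<\infty$.

We use the following properties of the quotient functor
$\pi:\GrMod A\to\Tails A$ and its right adjoint $\omega$; see \cite{Gab} and
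\cite[Section 2]{AZ}. The functor $\pi$ is exact and commutes with direct
limits, and each subobject of $\pi M$ is $\pi N$ for some $N\subset M$. The
module $\omega\cM=\bigoplus_n\Hom(\cO_X,\cM(n))$ is torsion-free. The map
$M\to\omega\pi M$ has torsion kernel and cokernel.

The next lemma is standard; compare \cite[Proposition 3.4.3]{vdB} and
\cite[Section 3]{Rog}.

\begin{lemma}
\label{lem.closed}
Let $\{\cG_\alpha\}$ be a set of generators of $\Mod X$, and let $\sW$ be a
full subcategory closed under subquotients and direct sums. The inclusion of
$\sW$ has a right adjoint, and the following are equivalent:
\begin{enumerate}
\item the inclusion has a left adjoint;
\item each $\cG_\alpha$ has a smallest subobject $\cK_\alpha$ such that
$\cG_\alpha/\cK_\alpha\in\sW$;
\item $\sW$ is closed under products.
\end{enumerate}
The left adjoint sends an object to its largest quotient in $\sW$.
\end{lemma}
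\begin{proof}
The right adjoint sends $\cM$ to the sum of its subobjects lying in $\sW$.
Given (1), take $\cK_\alpha$ to be the kernel of the unit. Given (2), every
map from $\cG_\alpha$ to a product of objects of $\sW$ kills $\cK_\alpha$,
because each of its components does. The product is the sum of the images of
these maps, so lies in $\sW$. Given (3), let $\cK$ run over the subobjects of
$\cM$ with $\cM/\cK\in\sW$. Then $\cM/\bigcap\cK$ embeds in $\prod\cM/\cK$, so
is the largest quotient of $\cM$ in $\sW$. This defines the left adjoint.
\end{proof}

A {\sf homogeneous coordinate ring} of a space $Z$ is a graded algebra $S$
together with an equivalence $\Tails S\simeq\Mod Z$. We impose no chain
condition and no condition on structure sheaves, which makes our negative
results as strong as possible.

An object is {\sf finitely generated} if it is not a directed union of proper
subobjects. A {\sf generating pair} $(\cG,s)$ for $Z$ consists of a finitely
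generated object $\cG$ and an auto-equivalence $s$ of $\Mod Z$ such that
$\{s^{-n}\cG \mid n\ge 0\}$ generates $\Mod Z$. Applying $s^{-a}$, one sees
that $\{s^{-n}\cG\mid n\ge a\}$ then generates for every $a$.

\begin{lemma}
\label{lem.pair}
\begin{enumerate}
\item If $S$ is a graded algebra, then $\pi S$ and the degree shift form a
generating pair for $\Projnc S$.
\item If $(\cG,s)$ is a generating pair for $Z$, so is
$(\cG\oplus\cdots\oplus s^{1-a}\cG,\,s^a)$ for every $a\ge 1$.
\item If $(\cG,s)$ is a generating pair for $Z$, and $i:W\to Z$ is a closed
subspace with $s(\Mod W)=\Mod W$, then $(i^*\cG,s)$ is a generating pair for
$W$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The objects $\pi S(-n)$, $n\ge 0$, generate because
$\pi M\cong\pi M_{\ge 0}$. Suppose that $\pi S$ is a directed union of
subobjects $\pi K_\alpha$, with each $S/K_\alpha$ torsion-free. Then
$\bigcup K_\alpha$ contains some $S_{\ge n}$. This right ideal is finitely
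generated, so lies in a single $K_\alpha$.

Part (2) is clear. Part (3) holds because a map from $s^{-n}\cG$ to a
$W$-module factors through $s^{-n}i^*\cG$, and a quotient of a finitely
generated object is finitely generated.
\end{proof}

\section{The map induced by a surjection}

In this section $J$ is a two-sided ideal in a graded algebra $A$,
$X=\Projnc A$, and $i_*:\Tails A/J\to\Tails A$ is the exact functor induced by
restriction of scalars. We put $\fm^0=A$.

\begin{lemma}
\label{lem.cyclic}
Let $K$ be a right ideal of $A$. Then $\pi(A/K)\in V(J)$ if and only if
$\pi(\fm^nJ)\subset\pi K$ for some $n$.
\end{lemma}
\begin{proof}
We have $\pi(A/\fm^nJ)\cong\pi(\fm^n/\fm^nJ)$, and $J$ annihilates
$\fm^n/\fm^nJ$. So every quotient of $\pi(A/\fm^nJ)$ lies in $V(J)$.

Conversely, suppose that $\pi(A/K)\cong\pi N$ with $NJ=0$. Let $u$ be the image
of $1$ under $A/K\to\omega\pi(A/K)\cong\omega\pi N$. For some $n$, $u\fm^n$
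lies in the image of $N$, so $u\fm^nJ=0$. Hence $(\fm^nJ+K)/K$ is in the kernel
of $A/K\to\omega\pi(A/K)$, and is therefore torsion.
\end{proof}

\begin{theorem}
\label{thm.closed}
Write $Z=\Projnc A/J$.
\begin{enumerate}
\item The functor $i_*$ defines a closed immersion $Z\to X$ if and only if the
right module $\fm^nJ/\fm^{n+1}J$ is torsion for some $n\ge 0$. For any such
$n$, $i_*i^*\cO_X=\pi(A/\fm^nJ)$.
\item It defines a closed immersion for which the natural map
$i^*\cO_X\to\cO_Z$ is an isomorphism if and only if $J/\fm J$ is torsion.
\item If $J$ is finitely generated as a two-sided ideal, then
$\fm^nJ/\fm^{n+1}J$ is torsion if and only if $\fm^nJ$ is finitely generated as
a left ideal.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By definition, $\Hom(\pi M,\pi N)$ is the direct limit of the groups
$\Hom(M',N/N')$, taken over the submodules for which $M/M'$ and $N'$ are
torsion. When $M$ and $N$ are $A/J$-modules this direct system is the same over
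$A$ as over $A/J$. Thus $i_*$ is fully faithful. Its image $V(J)$ is closed
under subquotients, direct sums, and shifts, because the class of
$A/J$-modules is.

Apply Lemma \ref{lem.closed} to the generators $\cO_X(a)$, $a\in\ZZ$. Since
$V(J)$ is stable under shifts, it is closed if and only if $\cO_X$ has a
smallest subobject with quotient in $V(J)$. By Lemma \ref{lem.cyclic}, this
happens if and only if the chain
\begin{equation}
\label{eq.chain}
\pi J\supset\pi(\fm J)\supset\pi(\fm^2J)\supset\cdots
\end{equation}
is eventually constant, and the smallest subobject is then its eventual value.

It remains to see that if $\fm^nJ/\fm^{n+1}J$ is torsion, then the chain is
constant from $\pi(\fm^nJ)$ on. Let $a\in\fm$ and $b\in\fm^nJ$. For some $r$
we have $b\fm^r\subset\fm^{n+1}J$, whence $ab\fm^r\subset\fm^{n+2}J$. So
$\fm^{n+1}J/\fm^{n+2}J$ is torsion, and induction applies.

(2) The natural map is $\pi(A/\fm^nJ)\to\pi(A/J)$ for $n\gg0$. It is an
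isomorphism exactly when the whole chain \eqref{eq.chain} is constant.

(3) Write $J=AVA$ and $\fm^n=AU$ with $U$ and $V$ finite dimensional graded
subspaces. Then $\fm^nJ=\fm^nVA=AUVA$. Hence the image of $A_0UV$ generates
$\fm^nJ/\fm^{n+1}J$ as a right module, and this module is torsion if and only
if it is finite dimensional. By the graded Nakayama lemma, that holds if and
only if $\fm^nJ$ is finitely generated on the left.
\end{proof}

In \cite{Maps}, a map between projective spaces is required to satisfy
$i^*\cO_X\cong\cO_Z$. With that convention, the left-hand finiteness used in
\cite{Corr} cannot be weakened for right noetherian algebras.

\begin{corollary}
\label{cor.noeth}
Let $A$ be right noetherian. Then $i_*$ defines a closed immersion with
$i^*\cO_X\cong\cO_Z$ if and only if $J$ is finitely generated as a left ideal.
If $A$ satisfies a polynomial identity, this holds for every $J$ if and only if
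$A$ is left noetherian.
\end{corollary}
\begin{proof}
An epimorphism between isomorphic noetherian objects is an isomorphism, so the
first claim follows from parts (2) and (3) of the theorem.

Suppose that $A$ satisfies a polynomial identity and that all its graded ideals
are finitely generated on the left. The prime radical $N$ is graded and
nilpotent. By Cauchon's theorem \cite[13.6.15]{MR}, a semiprime PI ring with
the ascending chain condition on ideals is left noetherian. This applies to
$A/N$, so each $N^a/N^{a+1}$ is a noetherian left module, and $A$ is left
noetherian. The converse is clear.
\end{proof}

The criterion fails for $A=k\langle x,y\rangle$ and $J=AyA$, since
$x^nyx^a\in\fm^nJ\setminus\fm^{n+1}J$ for all $a$. This failure can also be
deduced from the description of $\Tails A$ in \cite{Free}. The next example
lies within the usual setting of non-commutative projective geometry. Recall
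that a connected right noetherian algebra satisfies $\chi_1$ if $\Ext^1_A(k,M)$
is finite dimensional for every finitely generated $M$. This is the hypothesis
of the Serre theorem of Artin and Zhang \cite[Theorem 4.5]{AZ}.

\begin{example}
\label{eg.right}
Let $R=k\langle x,y\rangle/(yx-qxy)$ with $q\ne 0$, and put $w=x+y$. Make a
free right $R$-module $zR$, with $\deg z=1$, into a bimodule by setting $xz=zw$
and $yz=0$. Let $A=R\oplus zR$ be the trivial extension, in which $J=zR$ has
square zero. Then $A$ is connected and generated in degree one. It is right
noetherian because it is a finitely generated right $R$-module. Since
$\fm^nJ=zw^nR$,
$$
\fm^nJ/\fm^{n+1}J\cong P(-n-1),\qquad\hbox{where } P=R/wR.
$$
The module $P$ is cyclic and infinite dimensional, so $V(J)$ is not closed.

If $q$ is not a root of unity, then $A$ satisfies $\chi_1$. To check this we
may assume that $MJ=0$. Since $\Tor_1^A(k,R)=J/\fm J\cong P(-1)$, change of
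rings gives an exact sequence
$$
0\to\Ext^1_R(k,M)\to\Ext^1_A(k,M)\to\Hom_R(P(-1),M),
$$
in which maps of all degrees are allowed. The first term is finite dimensional
because $R$ is noetherian and regular \cite[Theorem 8.1]{AZ}. The annihilator
of $P_n$ in $R_1$ is spanned by $x+q^ny$, so the simple objects $\pi P(-n)$ are
pairwise non-isomorphic. Only finitely many of them can embed in the noetherian
object $\pi M$, and the torsion submodule of $M$ is finite dimensional. Hence
$\Hom_R(P,M)\subset M$ vanishes in large degree, and so is finite dimensional.
\end{example}

We now identify the closed subspaces that Theorem \ref{thm.closed} produces.
That shift stability is an obstruction was observed in \cite{Maps}. The
bijection below makes the shift-stable part of Rogalski's general
correspondence \cite{Rog} explicit. He announces there a sequel on projective
spaces, which we have not seen.

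\begin{theorem}
\label{thm.converse}
A closed subspace $Z$ of $X$ is the zero locus of an ideal of $A$ if and only
if $(\Mod Z)(1)=\Mod Z$. The rule $J\mapsto V(J)$ is a bijection from the set
of ideals for which $A/J$ is torsion-free and $J/\fm J$ is torsion to the set
of such subspaces.
\end{theorem}
\begin{proof}
Zero loci are stable under shifts. Conversely, let $i:Z\to X$ be closed and
stable under shifts, and let $J$ be the kernel of $A\to\omega i_*i^*\cO_X$.
This is a right ideal, $A/J$ is torsion-free, and $\pi(A/J)=i_*i^*\cO_X$.

Let $\cM\in\Mod Z$. An element $u\in(\omega\cM)_n$ is a map $\cO_X\to\cM(n)$.
This map kills $\pi J$ because $\cM(n)\in\Mod Z$. Thus $uJ$ is torsion, hence
zero. So $J$ annihilates $\omega\cM$. Taking $\cM=i^*\cO_X$ gives $(A/J)J=0$,
so $J$ is two-sided, and we have shown that $\Mod Z\subset V(J)$. Equality
holds because the shifts of $\pi(A/J)$ generate $V(J)$. By Theorem
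\ref{thm.closed}(2), $J/\fm J$ is torsion.

Finally, if $A/J$ is torsion-free and $J/\fm J$ is torsion, then Theorem
\ref{thm.closed} shows that $V(J)$ is closed and that $J$ is recovered from it
as the kernel of $A\to\omega i_*i^*\cO_X$.
\end{proof}

\begin{corollary}
\label{cor.center}
Let $A$ be connected, generated in degree one, and finite over its center.
There is an integer $n$ such that every closed subspace of
$X\cong\Projnc A^{(n)}$ is the zero locus of an ideal of the Veronese
subalgebra $A^{(n)}$.
\end{corollary}
\begin{proof}
By the Artin-Tate lemma the center is finitely generated. Taking powers of its
homogeneous generators, we find central elements $z_1,\ldots,z_r$ of one degree
$n>0$ that generate an ideal of finite codimension. For each module $M$ they
give a map $M^{\oplus r}\to M(n)$ with torsion cokernel and a map
$M(-n)\to M^{\oplus r}$ with torsion kernel. So every closed subspace is stable
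under $(n)$ and $(-n)$. The isomorphism $X\cong\Projnc A^{(n)}$ of
\cite[Theorem 4.4]{V} turns $(n)$ into $(1)$, and Theorem \ref{thm.converse}
applies.
\end{proof}

\section{Regular algebras of dimension three}
\label{sect.regular}

From now on $k$ is algebraically closed. In this section $A$ is a
three-dimensional Artin-Schelter regular algebra generated in degree one, and
$X=\Projnc A$. We use the following known facts.

\smallskip
(A1) The algebra $A$ is noetherian with Hilbert series
$(1-t)^{-2}(1-t^j)^{-1}$, where $j=1$ or $j=2$ \cite{ATV1}. If $M$ is finitely
generated and $n\gg0$, then $M_n\to(\omega\pi M)_n$ is bijective and
$\Ext^1_X(\cO_X,\pi M(n))=0$ \cite[Sections 7 and 8]{AZ}.

\smallskip
(A2) The algebra is determined by a triple $(E,\s,\cL)$ with $\s\in\Aut E$
\cite{ATV1}. If $j=1$, then $E\subset\PP^2$ and $\cL=\cO_E(1)$. If $j=2$, then
$E\subset\PP^1\times\PP^1$, $\cL=\cO_E(1,0)$, and $\s^*\cL=\cO_E(0,1)$. Write
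$\Pic E$ additively and let $\ell$ be the class of $\cL$. The class
$$
\lambda:=(\s^j)^*\ell-\ell
$$
is $\s$-invariant. Either $E$ is the whole surface and $\lambda=0$, or $E$ is a
divisor of degree $3$ or bidegree $(2,2)$, possibly reducible or non-reduced.

\smallskip
(A3) Suppose that $E$ is a divisor. Put $d=j+2$ and
$\cL_n=\cL\otimes\s^*\cL\otimes\cdots\otimes(\s^{n-1})^*\cL$. There is a
regular normal element $g\in A_d$ such that $A/gA$ is the twisted homogeneous
coordinate ring $B=\bigoplus_{n\ge0} H^0(E,\cL_n)$ \cite{ATV1,ATV2}. Every
family of point modules is pulled back from the family $\bigoplus\cL_n$ on $E$
\cite[Section 3]{ATV1}. In particular, if $R$ is a commutative $k$-algebra and
$Q$ is a graded $R\otimes A$-module generated by $Q_0$, with $Q_n$ free of rank
one over $R$ for all $n\ge0$, then $Qg=0$. There is an equivalence
$\Tails B\simeq\Qcoh E$ sending $B(-n)$ to $\cL_n^{-1}$ for $n\ge0$, and the
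point modules to the skyscraper sheaves $\cO_p$ \cite{AV}.

\smallskip
(A4) The automorphisms of $E$ that commute with $\s$ and fix $\ell$ form a
linear algebraic group $G$, namely the group of graded automorphisms of $A$
modulo scalars. For $\psi\in G$ there is a regular algebra $A'$ with triple
$(E,\psi\s,\cL)$, called a {\sf twist} of $A$, and an equivalence
$\GrMod A\simeq\GrMod A'$ sending $A$ to $A'$ and inducing
$\Projnc A\cong\Projnc A'$ \cite[Section 8]{ATV2}.

\smallskip
(A5) The algebra $A$ is finite over its center if and only if $\s$ has finite
order \cite[Theorem 7.1]{ATV2}.

\begin{theorem}
\label{thm.regular}
The following are equivalent:
\begin{enumerate}
\item there is a connected noetherian algebra $S$, generated in degree one, and
an isomorphism $\Projnc S\cong X$ respecting structure sheaves, such that every
closed subspace of $X$ is the zero locus of an ideal of $S$;
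\item every closed subspace of $X$ is the zero locus of an ideal in some
homogeneous coordinate ring of $X$;
\item every closed subspace of $X$ has a homogeneous coordinate ring;
\item $(\s^n)^*\cL\cong\cL$ for some $n\ge1$;
\item some twist of $A$ is finite over its center.
\end{enumerate}
\end{theorem}

For $j=1$ in characteristic zero, the equivalence of (4) with the finiteness of
$X$ over its center is due to Itaba and Mori \cite{IM}. The main point of the
theorem is that (3) implies (4). We prepare for that implication, and
\emph{assume until the proof of the theorem that $\lambda$ has infinite order}.
In particular, $E$ is a divisor.

By Theorem \ref{thm.closed} and (A3), we may identify $\Qcoh E$ with the closed
subspace $V(gA)$ of $X$. The invertible bimodule $gA$ gives an auto-equivalence
$\Theta=-\otimes_AgA$ of $\Mod X$, and the inclusion $gA\subset A$ gives a
natural transformation $\theta:\Theta\to\id$. We write $\cM g$ for the image of
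$\theta_\cM$, so that $(\pi M)g=\pi(Mg)$. It is the smallest subobject of $\cM$
with quotient in $\Qcoh E$. The functor $\cM\mapsto\cM g$ preserves
monomorphisms, epimorphisms, and direct sums, and $\theta$ induces an
epimorphism
\begin{equation}
\label{eq.layer}
\Theta(\cM/\cM g)\longrightarrow\cM g/\cM g^2.
\end{equation}

Every auto-equivalence of $\Qcoh E$ is isomorphic to $\cP\otimes\tau_*(-)$ for
some line bundle $\cP$ and some $\tau\in\Aut E$ \cite[Section 5]{Br}. The
functor $\Theta$ restricts to an auto-equivalence of $\Qcoh E$, and
$\Theta\cL_n^{-1}\cong\cL_{n+d}^{-1}$ because $gA/g^2A\cong B(-d)$. Hence
\begin{equation}
\label{eq.Theta}
\Theta|_E\cong\cL_d^{-1}\otimes\rho_*(-)
\end{equation}
for some $\rho\in\Aut E$.

The next two lemmas go back in substance to \cite[Sections 5--7]{ATV2}. We give
proofs that cover singular and non-reduced curves.

\begin{lemma}
\label{lem.det}
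\begin{enumerate}
\item If $p$ is a smooth point of $E$, then
$[\cO_E(\rho(p))]=[\cO_E(p)]+\lambda$.
\item Every simple $X$-module is isomorphic to $\cO_p$ for some $p\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M=M_{\ge0}$ be a finitely generated module with $\dim_kM_n=e$ for $n\gg0$,
and let $F_\bullet$ be its minimal free resolution. Then $F_\bullet\otimes_AB$
determines a bounded complex of vector bundles on $E$. Using the resolution
$0\to gA\to A\to B\to0$ to compute $\Tor$, we see that its homology is the
cokernel of $\theta_{\pi M}$ in degree zero, the kernel of $\theta_{\pi M}$ in
degree one, and zero elsewhere.

We claim that the determinant of this complex has class $-e\lambda$. Define an
additive map $\delta:\ZZ[t]\to\Pic E$ by $\delta(t^n)=-[\cL_n]$. Then
$\delta(t^n(1-t))=(\s^n)^*\ell$, so
$$
\delta\bigl(t^n(1-t)(1-t^j)\bigr)=-\lambda
\qquad\hbox{and}\qquad
\delta\bigl(t^n(1-t)^2(1-t^j)\bigr)=0.
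$$
The determinant has class $\delta\bigl((1-t)^2(1-t^j)H_M(t)\bigr)$, where $H_M$
is the Hilbert series. Since $H_M(t)-e(1-t)^{-1}$ is a polynomial, the claim
follows.

(1) Take $M$ to be the point module of $p$. The homology sheaves are $\cO_p$
and $\Theta\cO_p\cong\cO_{\rho(p)}$. Both points are smooth, so the determinant
is $\cO_E(p-\rho(p))$.

(2) Let $\pi N$ be simple, with $N=N_{\ge0}$ finitely generated. If it is not
in $\Qcoh E$, then $\theta_{\pi N}$ is a non-zero map between simple objects,
so is an isomorphism. Hence $\dim_kN_n=\dim_kN_{n+d}$ for $n\gg0$. The module
$M=N\oplus N(-1)\oplus\cdots\oplus N(1-d)$ therefore satisfies the hypothesis
above with $e>0$, and $\theta_{\pi M}$ is an isomorphism. The complex is exact,
so $e\lambda=0$. This is a contradiction.
\end{proof}

The {\sf degree} of a class $\mu\in\Pic E$ is $\sum_C m_C\deg(\mu|_C)$, where
$C$ runs over the irreducible components, with their reduced structure, and
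$m_C$ is the multiplicity of $C$ in $E$. Thus $\deg\ell=d/j$. The classes of
degree zero on every component form a connected algebraic group $\Pic^0E$ of
dimension $h^1(\cO_E)=1$ \cite[Sections 8.4 and 9.2]{BLR}. A power of $\s$
fixes every component, and $(\s^{nj})^*\ell=\ell+n\lambda$, so
$\lambda\in\Pic^0E$. An infinite subgroup of $\Pic^0E$ is dense, so
\begin{equation}
\label{eq.rigid}
\hbox{if $\tau\in\Aut E$ fixes a non-zero multiple of $\lambda$, it acts
trivially on $\Pic^0E$.}
\end{equation}

\begin{lemma}
\label{lem.rho}
For every $\mu\in\Pic E$ we have $\rho_*\mu=\mu+(\deg\mu)\lambda$ in
$\Pic E\otimes\QQ$.
\end{lemma}
\begin{proof}
Comparing \eqref{eq.Theta} with $\Theta\cL_n^{-1}\cong\cL_{n+d}^{-1}$ gives
$\rho_*\cL_n\cong(\s^d)^*\cL_n$ for all $n\ge0$. Taking differences, we get
$$
\rho_*(\s^n)^*\ell=(\s^{n+d})^*\ell=(\s^n)^*\ell+(d/j)\lambda .
$$
So the formula holds for the classes $(\s^n)^*\ell$, and
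$\rho_*\lambda=\lambda$. It holds on $\Pic^0E$ by \eqref{eq.rigid}, and for the
classes of smooth points by Lemma \ref{lem.det}.

These classes span $\Pic E\otimes\QQ$. To see this, identify a class modulo
$\Pic^0E$ with its list of degrees on the components. Each component of
multiplicity one contains a smooth point. If there is just one multiple
component, then $\ell+\s^*\ell$ has positive degree on it. If there are more,
then $j=2$ and $E=2C_1+2C_2$ with $C_1$ and $C_2$ in different rulings. In that
case $\ell$ and $\s^*\ell$ have independent lists of degrees.
\end{proof}

\begin{lemma}
\label{lem.E}
Let $W$ be a closed subspace of $X$ containing $E$, and let $s$ be an
auto-equivalence of $\Mod W$. Then $s(\Qcoh E)=\Qcoh E$, and
$s(\cM g)=(s\cM)g$ for all $\cM\in\Mod W$.
\end{lemma}
\begin{proof}
Let $T=\operatorname{Spec}R$ be a finite subscheme of $E$ supported at one
point. We first show that $s\cO_T\in\Qcoh E$. Regard finitely generated
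$R$-modules as sheaves on $E$. By Lemma \ref{lem.det}(2), $s$ sends the simple
$R$-module to $\pi P$ for some point module $P$. Choose $a\ge0$ so that the
conclusions of (A1) hold for $P$ when $n\ge a$. By induction on length,
$\Ext^1_X(\cO_X,(sV)(n))=0$ for all $n\ge a$ and all finitely generated
$R$-modules $V$. So $V\mapsto(\omega sV)_n$ is an exact functor for $n\ge a$.

Put $Q=(\omega s\cO_T)_{\ge a}$. The action of $R$ on $\cO_T$ makes this an
$R\otimes A$-module, and exactness gives
$(\omega sV)_{\ge a}\cong V\otimes_RQ$. Therefore $Q$ is flat over $R$, and
$k\otimes_RQ\cong P_{\ge a}$. It follows that each $Q_n$, $n\ge a$, is free of
rank one. By Nakayama's lemma, $Q_a$ generates $Q$. Thus $Qg=0$ by (A3), and
$s\cO_T\cong\pi Q$ lies in $\Qcoh E$.

Now let $\cF$ be a coherent sheaf on $E$. Each $\cF\otimes\cO_T$ is a quotient
of a sum of copies of $\cO_T$, so $(s(\cF\otimes\cO_T))g=0$. Hence the subsheaf
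$s^{-1}((s\cF)g)$ of $\cF$ maps to zero in every $\cF\otimes\cO_T$. By Krull's
intersection theorem it is zero, so $s\cF\in\Qcoh E$. Passing to direct limits,
and applying the same argument to $s^{-1}$, we obtain the first claim. The
second follows because $\cM g$ is the smallest subobject of $\cM$ with quotient
in $\Qcoh E$.
\end{proof}

Call a non-zero effective Cartier divisor $D$ on $E$ {\sf balanced} if its
degrees on the components of $E$ are proportional to those of $\cL_j$. For
example, one can intersect $E$ with a general line if $j=1$, or with a general
curve of bidegree $(1,1)$ if $j=2$. If $E$ is irreducible, every non-zero
effective Cartier divisor is balanced. Define $Z_D$ by
$$
\Mod Z_D:=\{\cM\in\Mod X\mid \cM g^2\in\Qcoh D\}.
$$
We think of $Z_D$ as the double of $E$ with embedded points added.

\begin{proposition}
\label{prop.ZD}
If $D$ is balanced, then $Z_D$ is a closed subspace of $X$ that has no
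generating pair. In particular, it has no homogeneous coordinate ring.
\end{proposition}
\begin{proof}
The category $\Qcoh D$ is closed in $\Qcoh E$, and hence in $\Mod X$. It
follows that $\Mod Z_D$ is closed under subquotients and direct sums. It is
closed under products because $(\prod\cM_\alpha)g^2$ embeds in
$\prod(\cM_\alpha g^2)$. So $Z_D$ is a closed subspace, and it contains $E$.

Let $s$ be any auto-equivalence of $\Mod Z_D$. By Lemma \ref{lem.E}, it
restricts to an auto-equivalence $\cP\otimes\tau_*(-)$ of $\Qcoh E$. Let $\mu$
be the class of $\cP$.

\smallskip
\underline{Claim 1:} $\tau(D)=D$.
\underline{Proof:} Since $\cO_Xg^2/\cO_Xg^3$ is a line bundle on $E$ and $D$ is
finite, there is a subobject $\cK\subset\cO_Xg^2$ with
$\cO_Xg^2/\cK\cong\cO_D$. Put $\cM=\cO_X/\cK$. Then $\cM g^2\cong\cO_D$, so
$\cM\in\Mod Z_D$. By Lemma \ref{lem.E},
$$
\cO_{\tau(D)}\cong s\cO_D\cong(s\cM)g^2\in\Qcoh D.
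$$
Thus $\tau(D)\subset D$, and the two schemes have the same length.

\smallskip
\underline{Claim 2:} $\Theta s\cL_n^{-1}\cong s\Theta\cL_n^{-1}$ for all
$n\ge0$.
\underline{Proof:} The $Z_D$-module $\cF=\pi(A/g^2A)(-n)$ satisfies
$\cF/\cF g\cong\cL_n^{-1}$, $\cF g\cong\Theta\cL_n^{-1}$, and $\cF g^2=0$. By
Lemma \ref{lem.E}, the map \eqref{eq.layer} for $\cM=s\cF$ is an epimorphism
$\Theta s\cL_n^{-1}\to s\Theta\cL_n^{-1}$. Both sides are line bundles on $E$,
so it is an isomorphism.

\smallskip
\underline{Claim 3:} $\deg\mu=0$.
\underline{Proof:} Put $\nu=-[\cL_d]$. For $n=0$ and $n=1$, Claim 2 reads
\begin{align}
\label{eq.comm}
\nu+\rho_*\mu&=\mu+\tau_*\nu,\\
\nu+\rho_*\mu-\rho_*\tau_*\ell&=\mu+\tau_*\nu-\tau_*\rho_*\ell.\notag
\end{align}
Hence $\rho_*\tau_*\ell=\tau_*\rho_*\ell$. We now compute in
$\Pic E\otimes\QQ$. By Lemma \ref{lem.rho}, the last equality says
$$
\tau_*\ell+(d/j)\lambda=\tau_*\ell+(d/j)\tau_*\lambda.
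$$
So $\tau$ acts trivially on $\Pic^0E$, by \eqref{eq.rigid}. It fixes the class
of $D$ by Claim 1. Since $\nu\equiv-(d/j)[\cL_j]$ modulo $\Pic^0E$ and $D$ is
balanced, $\nu$ lies in the rational span of $[\cO_E(D)]$ and $\Pic^0E$.
Therefore $\tau_*\nu=\nu$. Now \eqref{eq.comm} and Lemma \ref{lem.rho} give
$(\deg\mu)\lambda=0$, and the claim follows.

\smallskip
Suppose that $(\cG,s)$ is a generating pair for $Z_D$. By Lemma
\ref{lem.pair}(2) we may assume that $\tau$ fixes each component of $E$. By
Claim 3, there is a component $C$ with $\deg(\mu|_C)\le0$. By Lemma
\ref{lem.pair}(3), $(\cG/\cG g,s)$ is a generating pair for $E$. The sheaf
$\cG/\cG g$ is finitely generated, hence coherent, so is a quotient of a sum of
copies of some line bundle $\cN$. Thus the line bundles $s^{-n}\cN$, $n\ge0$,
generate $\Qcoh E$.

It follows that for every line bundle $\cH$ on $E$ there is a non-zero map
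$(s^{-n}\cN)|_C\to\cH|_C$ for some $n\ge0$. Since $C$ is integral,
$$
\deg(\cH|_C)\ \ge\ \deg(\cN|_C)-n\deg(\mu|_C)\ \ge\ \deg(\cN|_C).
$$
This is false when $\cH$ is a sufficiently negative power of an ample line
bundle. So there is no generating pair, and the last assertion follows from
Lemma \ref{lem.pair}(1).
\end{proof}

\begin{corollary}
\label{cor.D}
If $D$ is balanced and $(\cG,s)$ is a generating pair for $X$, then
$s(\Qcoh D)\ne\Qcoh D$. In particular, $D$ is not a zero locus in any
homogeneous coordinate ring of $X$.
\end{corollary}
\begin{proof}
If $s$ preserves $\Qcoh D$, then it preserves $\Mod Z_D$, by Lemma \ref{lem.E}
with $W=X$. Lemma \ref{lem.pair}(3) then contradicts Proposition
\ref{prop.ZD}. The second statement follows because a zero locus is stable
under the degree shift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.regular}]
We drop the assumption on $\lambda$. Clearly (1) implies (2). Condition (2)
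implies (3) because the zero locus of an ideal $J$ of $S$ is equivalent to
$\Tails S/J$. If (4) fails, then $\lambda$ has infinite order, since
$(\s^{nj})^*\ell=\ell+n\lambda$. So (3) fails by Proposition \ref{prop.ZD}.

Assume (4). Then $\s^n$ lies in the group $G$ of (A4). Replacing $n$ by a
multiple, we may assume that $\s^n$ lies in a connected commutative closed
subgroup $H$ of $G$. In positive characteristic unipotent elements have finite
order, so we may further assume that $H$ is a torus. In either case $H$ is
divisible. Choose $\psi\in H$ with $\psi^n=\s^{-n}$. Since $\psi$ commutes with
$\s$, we have $(\psi\s)^n=\id$. Now (A4) and (A5) give (5).

Finally, (5) implies (1) by Corollary \ref{cor.center} applied to the twist.
\end{proof}

\section{Sklyanin algebras and skew polynomial rings}

We keep the notation of Section \ref{sect.regular}. When $E$ is smooth and $\s$
has infinite order, changing the coordinate ring produces no new zero loci.

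\begin{theorem}
\label{thm.smooth}
Suppose that $E$ is a smooth curve and that $\s$ has infinite order. A closed
subspace $Z$ of $X$ is a zero locus in some homogeneous coordinate ring of $X$
if and only if $Z=X$ or $\Mod Z=V(g^nA)$ for some $n\ge0$.
\end{theorem}
\begin{proof}
The listed subspaces are zero loci in $A$. For the converse, note first that
only finitely many automorphisms of an elliptic curve fix a given ample class,
so $\lambda$ has infinite order.

Suppose that $Z$ is a zero locus in some coordinate ring, and let $s$ be the
degree shift of that ring. By Lemma \ref{lem.pair}, $s$ belongs to a generating
pair for $X$, and also to a generating pair $(\cG,s)$ for $Z$. Write
$s|_E\cong\cP\otimes\tau_*(-)$. Every point of $E$ is a balanced divisor, so
Corollary \ref{cor.D}, applied to the powers of $s$, shows that $\tau$ has no
periodic point.

Let $\Sigma_n\subset E$ be the support of the coherent sheaf
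$\cG g^n/\cG g^{n+1}$. For every $b$, the object $\cG$ is a quotient of a sum
of objects $s^{-a}\cG$ with $a\ge b$. By Lemma \ref{lem.E}, this gives
$\Sigma_n\subset\bigcup_{a\ge b}\tau^{-a}\Sigma_n$. If $\Sigma_n$ were finite
and non-empty, its points would therefore be periodic. So $\Sigma_n$ is empty
or equal to $E$.

Suppose that $\Sigma_n$ is empty, so that $\cG g^n=\cG g^{n+1}$. By Lemma
\ref{lem.det}(2), $\cG g^n$ has no simple quotient. It is noetherian because
$\cG$ is finitely generated and $A$ is noetherian, so it is zero. Since the
objects $s^{-a}\cG$ generate $\Mod Z$, we get $\Mod Z\subset V(g^nA)$.

Suppose that $\Sigma_n=E$. We show that $V(g^{n+1}A)\subset\Mod Z$. Put
$\cF_a=\pi(A/g^{n+1}A)(-a)$. The line bundle $\cF_ag^n$ is an essential
subobject of $\cF_a$. Indeed, a suitable power of $g$ multiplies any non-zero
element of $A/g^{n+1}A$ to a non-zero element of the torsion-free module
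$g^nA/g^{n+1}A$. For every large $a$, the $Z$-module $\cG/\cG g^{n+1}$ is a
quotient of a finite sum of copies of $\cF_a$. Since $\Sigma_n=E$, one of the
resulting maps $\cF_a\to\cG/\cG g^{n+1}$ is injective on $\cF_ag^n$, and hence
injective. So $\cF_a\in\Mod Z$ for all large $a$, and these objects generate
$V(g^{n+1}A)$.

If some $\Sigma_n$ is empty, the least such $n$ gives $\Mod Z=V(g^nA)$.
Otherwise $\Mod Z$ contains every $V(g^nA)$. The modules $A/g^nA$ are
torsion-free and $\bigcap_n g^nA=0$, so $\cO_X(a)$ embeds in
$\prod_n\pi(A/g^nA)(a)$ for every $a$. Hence $Z=X$.
\end{proof}

Having no homogeneous coordinate ring is an intrinsic property of $Z_D$. So
Smith's question also has a negative answer for every noetherian graded algebra
that maps onto a regular algebra for which the conditions of Theorem
\ref{thm.regular} fail. For skew polynomial rings this gives a complete answer.

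\begin{corollary}
\label{cor.skew}
Let $S$ be generated by elements $x_0,\ldots,x_r$ of degree one subject to the
relations $x_bx_a=q_{ab}x_ax_b$, where $q_{aa}=q_{ab}q_{ba}=1$. Each of the
conditions {\rm(1)}, {\rm(2)}, {\rm(3)} of Theorem \ref{thm.regular} holds for
$\Projnc S$ if and only if all the products $q_{ab}q_{bc}q_{ca}$ are roots of
unity.
\end{corollary}
\begin{proof}
Twisting by a diagonal automorphism changes neither $\Projnc S$ nor these
products, and a suitable twist makes $x_0$ central. After that twist,
$q_{ab}=q_{0a}q_{ab}q_{b0}$. If the products are roots of unity, the twist is
therefore finite over its center, and Corollary \ref{cor.center} gives (1). As
before, (2) and (3) follow.

Suppose that $q=q_{ab}q_{bc}q_{ca}$ is not a root of unity. Let $A$ be the
quotient of $S$ by the variables other than $x_a,x_b,x_c$. It is regular of
dimension three, and $E$ is the coordinate triangle. On the three sides, $\s$
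multiplies $x_a/x_b$, $x_b/x_c$, and $x_c/x_a$ by $q_{ab}$, $q_{bc}$, and
$q_{ca}$ respectively. If $\s^n$ fixes $\ell$, it extends to an automorphism of
$\PP^2$. That automorphism fixes the vertices, so is diagonal, and this forces
$q^n=1$. By Theorem \ref{thm.regular}, $\Projnc A$ therefore has a closed
subspace with no homogeneous coordinate ring. By Theorem \ref{thm.closed} it is
also closed in $\Projnc S$, so all three conditions fail.
\end{proof}

{\bf Remark.}
We leave two questions open. One is whether every zero locus is closed when $A$
is right noetherian and satisfies the full condition $\chi$ of \cite{AZ}. The
other is whether, for noetherian regular algebras of arbitrary dimension,
condition (2) of Theorem \ref{thm.regular} forces some homogeneous coordinate
ring to be finite over its center.

\begin{thebibliography}{99}

\bibitem{ATV1}
M. Artin, J. Tate, and M. Van den Bergh,
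Some algebras associated to automorphisms of elliptic curves,
in {\it The Grothendieck Festschrift, Vol. I,} pp. 33--85, Birkh\"auser, 1990.

\bibitem{ATV2}
M. Artin, J. Tate, and M. Van den Bergh,
Modules over regular algebras of dimension 3,
{\it Invent. Math.,} {\bf 106} (1991) 335--388.

\bibitem{AV}
M. Artin and M. Van den Bergh,
Twisted homogeneous coordinate rings,
{\it J. Algebra,} {\bf 133} (1990) 249--271.

\bibitem{AZ}
M. Artin and J.J. Zhang,
Noncommutative projective schemes,
{\it Adv. Math.,} {\bf 109} (1994) 228--287.

\bibitem{BLR}
S. Bosch, W. L\"utkebohmert, and M. Raynaud,
{\it N\'eron models,} Springer-Verlag, 1990.

\bibitem{Br}
M. Brandenburg,
Rosenberg's reconstruction theorem (after Gabber),
arXiv:1310.5978.

\bibitem{Gab}
P. Gabriel,
Des cat\'egories ab\'eliennes,
{\it Bull. Soc. Math. France,} {\bf 90} (1962) 323--448.

\bibitem{H}
R. Hartshorne,
{\it Algebraic geometry,} Springer-Verlag, 1977.

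\bibitem{IM}
A. Itaba and I. Mori,
Quantum projective planes finite over their centers,
arXiv:2010.13093.

\bibitem{MR}
J.C. McConnell and J.C. Robson,
{\it Noncommutative Noetherian rings,} Wiley, 1987.

\bibitem{Rog}
D. Rogalski,
Closed subcategories of quotient categories,
arXiv:2411.13706.

\bibitem{R}
A.L. Rosenberg,
{\it Noncommutative algebraic geometry and representations of quantized
algebras,} Kluwer, 1995.

\bibitem{Sub}
S.P. Smith,
Subspaces of non-commutative spaces,
{\it Trans. Amer. Math. Soc.,} {\bf 354} (2002) 2131--2171.

\bibitem{Maps}
S.P. Smith,
Maps between non-commutative spaces,
{\it Trans. Amer. Math. Soc.,} {\bf 356} (2004) 2927--2944;
arXiv:math/0209134.

\bibitem{Corr}
S.P. Smith,
Corrigendum to ``Maps between non-commutative spaces'',
arXiv:1507.02497.

\bibitem{Free}
S.P. Smith,
The non-commutative scheme having a free algebra as a homogeneous coordinate
ring, arXiv:1104.3822.

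\bibitem{vdB}
M. Van den Bergh,
Blowing up of non-commutative smooth surfaces,
{\it Mem. Amer. Math. Soc.,} {\bf 154} (2001) no. 734.

\bibitem{V}
A.B. Verevkin,
On a noncommutative analogue of the category of coherent sheaves on a
projective scheme,
{\it Amer. Math. Soc. Transl.,} {\bf 151} (1992) 41--53.

\end{thebibliography}
\end{document}
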